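\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\UP}{\textsf{Uniform Pricing}}
\newcommand{\Test}{\textsf{Test}}
\newcommand{\Search}{\textsf{Search}}
\newcommand{\Anchor}{\textsf{Anchor}}
\newcommand{\Refine}{\textsf{Refine}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\title{The Tight Query Complexity of Uniform Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers one price to $n$ independent buyers and observes only whether the item is sold. Chen, Jin, Lu, and Zhang \cite{CJLZ25} proved that learning an $\eps$-optimal price takes $\Omega(\eps^{-3})$ such queries for two \emph{regular} or three \emph{monotone-hazard-rate (MHR)} distributions. For \emph{two MHR distributions}, they left the query complexity between $\eps^{-5/2}$ and $\eps^{-3}$, and the minimax regret between $T^{3/5}$ and $T^{2/3}$.

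We close both gaps up to constant factors. The answers are $\Theta(\eps^{-5/2}\log\frac1\delta)$, where $\delta$ is the failure probability, and $\Theta(T^{3/5})$. More generally, we treat the whole range of $\alpha$-strongly regular distributions, from regular ($\alpha=0$) to MHR ($\alpha=1$). For two buyers, uniformly in $\alpha$, the query complexity is $\Theta(\min\{\eps^{-3},\alpha^{-1/2}\eps^{-5/2}\}\log\frac1\delta)$ and the minimax regret is $\Theta(\min\{T^{2/3},\alpha^{-1/5}T^{3/5}\})$. The lower bounds hold even if one of the two buyers is MHR. The same algorithm is optimal up to constant factors for every other number of buyers.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In {\UP}, a seller announces one price to $n$ buyers, and the item is sold if some buyer values it at that price or more. A seller who does not know the value distributions has to experiment. Each experiment, called a \emph{pricing query}, reveals a single bit: sold or unsold.
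\begin{quote}
\emph{How costly is it to find a nearly optimal price from these bits?}
\end{quote}
There are two usual ways to count the cost (see Section~\ref{sec:prelim}).
\begin{itemize}
\item \emph{Query Complexity:} the number of experiments needed to find, with probability $1-\delta$, a price whose expected revenue is within $\eps$ of the best.
\item \emph{Minimax Regret:} the expected revenue forgone over $T$ experiments, relative to the best price.
\end{itemize}

\subsection{Previous Works: The Two Extreme Rates}

For arbitrary distributions on $[0,1]$, the rates are $\eps^{-3}$ and $T^{2/3}$ \cite{KL03,LSTW23}. For one regular or MHR distribution, they drop to $\eps^{-2}$ and $T^{1/2}$, up to logarithmic factors \cite{LSTW23,SW24}. Chen, Jin, Lu, and Zhang \cite{CJLZ25} showed that this gain is fragile:\\
(i)~Two regular distributions, or three MHR distributions, already force $\Omega(\eps^{-3})$ and $\Omega(T^{2/3})$.\\
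(ii)~Two MHR distributions force $\Omega(\eps^{-5/2})$ and $\Omega(T^{3/5})$.\\
They posed the gap in case~(ii) as an open problem. To our knowledge, no upper bound better than the one for arbitrary distributions was known there.

Later work concerns neighboring models. Jin, Tang, Wang, and Zhang \cite{JTWZ26} obtain bounds tight up to constants for a single buyer, with multiplicative error and access to value samples. Br\"ustle, Di Gregorio, Fusco, and Leonardi \cite{BDFL26} obtain regret $\widetilde\Theta(T^{3/5})$ for bilateral trade with regular distributions. There, two prices are posted and both must be accepted.

\subsection{This Work: The Rates in Between}

Between regular and MHR distributions lie the \emph{$\alpha$-strongly regular} distributions of Cole and Roughgarden \cite{CR14}, whose virtual value functions have slope at least $\alpha\in[0,1]$. This suggests a quantitative form of the open problem.
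\begin{quote}
\emph{Does any amount of regularity help with two buyers, and if so, how much?}
\end{quote}

\begin{theorem}
\label{thm:main}
Given $\alpha_1,\dots,\alpha_n\in[0,1]$, let $\alpha=\min_i\alpha_i$. Consider $n$ independent buyers, where buyer $i$ has an unknown $\alpha_i$-strongly regular distribution on $[0,1]$. For all $\eps\in(0,10^{-4}]$, $\delta\in(0,\frac13]$, and $T\ge1$, the following bounds hold for {\UP}, with absolute implied constants.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
& Query Complexity & Minimax Regret\\
\midrule
$n=1$ & $\Theta(\eps^{-2}\log\frac1\delta)$ & $\Theta(T^{1/2})$\\
$n=2$ & $\Theta(\min\{\eps^{-3},\,\alpha^{-1/2}\eps^{-5/2}\}\log\frac1\delta)$ & $\Theta(\min\{T^{2/3},\,\alpha^{-1/5}T^{3/5}\})$\\
$n\ge3$ & $\Theta(\eps^{-3}\log\frac1\delta)$ & $\Theta(T^{2/3})$\\
\bottomrule
\end{tabular}
\end{center}
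\end{theorem}

The new result is the row $n=2$. The exponents in the other rows are due to the works above, and for $n\ge3$ the logarithm-free upper bounds also follow by running standard bandit algorithms \cite{EMM06,AB09} on a grid. We prove all three rows, since this takes little extra space.

\subsection{Our Contributions}

\noindent\textbf{1. Optimal Upper Bounds for Two Distributions.}
For two MHR distributions, we achieve $O(\eps^{-5/2}\log\frac1\delta)$ queries and $O(T^{3/5})$ regret, which resolves the open problem. No smoothness or density bound is assumed.

\medskip
\noindent\textbf{2. Insights behind the Algorithm.}
Even two MHR buyers can hide a revenue spike of width and height $\Theta(\eps)$, at a price where one of them drops out of the market. Beyond that price, however, the other buyer is alone, and her revenue function cannot have two well-separated near-optimal prices. Conversely, two such prices \emph{certify} that the revenue function is almost concave on short intervals to their left (Lemma~\ref{lem:certificate}). Our algorithm searches for such prices. It then uses a mesh of width $\eps$ only on a set of measure $O(\sqrt\eps)$, and runs a concave search in each of $O(\eps^{-1/2})$ cells elsewhere. Adaptivity is essential, since non-adaptive algorithms need $\Omega(\eps^{-3})$ queries (Remark~\ref{rem:nonadaptive}).

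\medskip
\noindent\textbf{3. Matching Lower Bounds for Every $\alpha$.}
We follow the framework of \cite{CJLZ25}, but hide the spike near the peak of a curved revenue function instead of on a plateau. At $\alpha=0$, this strengthens their two-regular theorem: one regular and one MHR buyer already force $\Omega(\eps^{-3}\log\frac1\delta)$ queries.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds on query complexity, with the lower bound for $n=1$ deferred to Appendix~\ref{sec:single}. Appendix~\ref{sec:regret} proves the regret bounds.

\section{Preliminaries}
\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and $x_+=\max\{x,0\}$. The length of an interval $I$ is $|I|$.

\subsection{Probability and Distribution}

For a value $v\ge0$, we use the left-continuous CDF $F(p)=\Prb[v<p]$ and the survival function $S=1-F$. Where a density $f$ exists, the \emph{hazard rate} is $h=f/S$ and the \emph{virtual value} is $\phi(x)=x-1/h(x)$.

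\begin{definition}[Strongly Regular Distributions \cite{CR14,E13}]
For $\alpha\in[0,1)$, a distribution is \emph{$\alpha$-strongly regular} if $S^{-(1-\alpha)}$ is convex on $[0,\infty)$. It is \emph{$1$-strongly regular}, or \emph{MHR}, if $-\ln S$ is convex. Both functions are $+\infty$ where $S=0$. \emph{Regular} means $0$-strongly regular.
\end{definition}

This is the standard convex form of the condition that $\phi(x)-\alpha x$ is nondecreasing on the support, with an atom allowed at the top. The classes shrink as $\alpha$ grows. In particular, $1/S$ is convex in all of them.

\subsection{Uniform Pricing}

An instance consists of independent values with CDFs $F_1,\dots,F_n$ supported on $[0,1]$. Put
\[
S_i=1-F_i,\qquad F=\textstyle\prod_{i\in[n]}F_i,\qquad S=1-F,\qquad R(p)=p\,S(p).
\]
We call $F$ the \emph{first-order CDF} and $R$ the \emph{revenue function}. Since $R$ is upper semicontinuous, it has a maximizer $p^*\in[0,1]$, and we fix one. Let $R^*=R(p^*)\le p^*$, and let $g(p)=R^*-R(p)$ be the \emph{gap} of $p$.

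A query at price $p$ results in a sale with probability $S(p)$, independently of the past. (Queries above $1$ never sell and can be simulated.) An algorithm is \emph{$(\eps,\delta)$-correct} for a class of instances if, on each of them, it outputs a price of gap at most $\eps$ with probability at least $1-\delta$. The query complexity is the least worst-case number of queries of such an algorithm. The regret of posting $p^1,\dots,p^T$ is $\E[\sum_t g(p^t)]$. The minimax regret is the least worst-case regret of an algorithm.

To treat all rows of Theorem~\ref{thm:main} at once, define
\[
N(\eps)=
\begin{cases}
1, & n=1,\\
\big(\eps(\alpha+\eps)\big)^{-1/2}, & n=2,\\
\eps^{-1}, & n\ge3.
\end{cases}
\]
The claimed query complexity is then $\Theta(N(\eps)\,\eps^{-2}\log\frac1\delta)$.

\subsection{Information Theory}

Let $\KL(p,q)$ be the Kullback--Leibler divergence between Bernoulli distributions with means $p$ and $q$. It satisfies $\KL(p,q)\le\frac{(p-q)^2}{q(1-q)}$. We use two standard facts.

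\begin{claim}[Change of Measure; see {\cite[Section~2.3]{CJLZ25}}]
\label{cla:kl}
Suppose two first-order CDFs $F^0$ and $F^1$ agree outside an interval $I$. Let $T_I$ count the queries of an algorithm in $I$, and let $\mathcal E$ be an event determined by its run. Then
\[
\KL\big(\Prb^0[\mathcal E],\Prb^1[\mathcal E]\big)\le\E^0[T_I]\cdot\sup\nolimits_{p\in I}\KL\big(F^0(p),F^1(p)\big).
\]
\end{claim}

\begin{claim}[Hoeffding's Maximal Inequality \cite{H63}]
\label{cla:hoeffding}
Let $X_1,\dots,X_m$ be independent, each ranging over an interval of length $p$. For $x>0$, we have $\Prb[\max_{k\le m}\sum_{r\le k}(X_r-\E X_r)\ge x]\le\exp(-\frac{2x^2}{mp^2})$.
\end{claim}

\section{\texorpdfstring{$O(\eps^{-5/2})$}{O(eps\^{}(-5/2))} Upper Bound for Two MHR Distributions, and Beyond}
\label{sec:upper}

\begin{theorem}
\label{thm:upper}
In the setting of Theorem~\ref{thm:main}, for all $\eps\in(0,\frac12]$ and $\delta\in(0,\frac13]$, there is an $(\eps,\delta)$-correct algorithm that always makes $O(N(\eps)\,\eps^{-2}\log\frac1\delta)$ queries.
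\end{theorem}

\begin{remark}
The new ingredients are Lemma~\ref{lem:certificate} and the cutting rule built on it. The other ingredients adapt familiar ideas. Knockout tournaments with increasing precision go back to \cite{FRPU94}; see also median elimination \cite{EMM06}. Shrinking an interval is the usual approach to one-dimensional convex bandits \cite{AFHKR11}, and a logarithm-free rate for one-dimensional convex optimization was obtained in \cite{CRTA26}. Letting the confidence depend on the current accuracy is in the spirit of \cite{AB09,AO10}.
\end{remark}

We first prove the structural lemmas, then construct the algorithm, and finally analyze it.

\subsection{Structural Lemmas}

In this subsection, $n=2$, both distributions are $\alpha$-strongly regular, and $\{i,j\}=\{1,2\}$. Given prices $0<u<v$, define
\[
d_i=F_i(v)-F_i(u),\qquad e_i=d_i^2/S_i(u),\qquad E_i=F_j(v)\,e_i,
\]
with $e_i=0$ if $d_i=0$. These quantities bound the failure of concavity on $[u,v]$.

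\begin{lemma}[Concavity Defect]
\label{lem:defect}
For $\theta\in[0,1]$ and $x=(1-\theta)u+\theta v$,
\[
R(x)\ge(1-\theta)R(u)+\theta R(v)-v(E_1+E_2).
\]
\end{lemma}

\begin{proof}
Let $L_i=F_i(u)+\theta d_i$. We claim that $F_i(x)\le L_i+e_i$. If $S_i(v)=0$, then $e_i=d_i$ and the claim follows from monotonicity. Otherwise, put $A=S_i(u)$ and $B=S_i(v)$. The convexity of $1/S_i$ gives
\[
F_i(x)-L_i\le(1-\theta)A+\theta B-\frac{AB}{(1-\theta)B+\theta A}
=\frac{\theta(1-\theta)(A-B)^2}{(1-\theta)B+\theta A}\le e_i.
\]
Since $F_2(x)\le F_2(v)$ and $L_1\le F_1(v)$, we obtain $F(x)\le L_1F_2(x)+E_1\le L_1L_2+E_1+E_2$. Moreover, $L_1L_2=(1-\theta)F(u)+\theta F(v)-\theta(1-\theta)d_1d_2$. Hence
\[
S(x)\ge(1-\theta)S(u)+\theta S(v)-(E_1+E_2).
\]
Multiply by $x\le v$, and use
\[
x\big((1-\theta)S(u)+\theta S(v)\big)=(1-\theta)R(u)+\theta R(v)+\theta(1-\theta)(v-u)\big(S(u)-S(v)\big),
\]
in which the last term is nonnegative.
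\end{proof}

Next we show that one buyer alone cannot support two distant near-optimal prices.

\begin{lemma}[Both Buyers Contribute]
\label{lem:both}
Let $0<a<b$ and $t=\frac{b-a}{b+a}$. For each $i$, some $x\in\{a,b\}$ satisfies
\[
x\,F_j(x)\,S_i(x)\ge\tfrac14\alpha t^2R^*-g(x).
\]
\end{lemma}

\begin{proof}
Let $R_j(x)=xS_j(x)$, so that $R(x)=R_j(x)+xF_j(x)S_i(x)$. Put $\mu=\min\{R_j(a),R_j(b)\}$. It suffices to show that $\mu\le(1-\frac14\alpha t^2)R^*$, and we may assume $\mu>0$.

Suppose $\lambda=1-\alpha>0$. The convexity of $S_j^{-\lambda}$ gives
\[
R_j\big(\tfrac{a+b}2\big)^{-\lambda}
\le\mu^{-\lambda}\cdot\frac{(1-t)^\lambda+(1+t)^\lambda}{2}
\le\mu^{-\lambda}\big(1-\tfrac12\lambda\alpha t^2\big).
\]
The second step holds because $\binom{\lambda}{2k}\le0$ for all $k\ge1$. Therefore $R^*\ge R_j(\frac{a+b}2)\ge\mu e^{\alpha t^2/2}$. If $\alpha=1$, the log-concavity of $S_j$ gives $R^*\ge\mu(1-t^2)^{-1/2}\ge\mu e^{t^2/2}$ directly. Finally, $e^{-s}\le1-s/2$ for $s\in[0,1]$.
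\end{proof}

A large defect forces one buyer's survival function to decay quickly, while Lemma~\ref{lem:both} limits this decay. Comparing the two yields the key estimate.

\begin{lemma}[Certificates of Concavity]
\label{lem:certificate}
Let $0<u<v\le a<b\le2u$ and $R^*>0$. Suppose that $w,y,z,\gamma>0$ satisfy
\[
v-u\le wu,\qquad b-a\ge yu,\qquad\min\{a-u,\ u-R^*\}\ge zu,\qquad\gamma\le\min\{z,\ \alpha y^2/128\},
\]
and that $g(v),g(a),g(b)\le\gamma R^*$. Then
\[
v(E_1+E_2)\le112\,R^*\cdot\frac{(w+\gamma)^2}{y\sqrt{\alpha z}}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=R^*/u\le1-z$. For $x\in\{v,a,b\}$,
\begin{equation}
\label{eq:increment}
F(x)-F(u)=\frac{R(u)}u-\frac{R(x)}x\le\frac{R^*}u-\frac{(1-\gamma)R^*}x\le\sigma\Big(\frac{x-u}u+\gamma\Big).
\end{equation}
Fix $i$ with $E_i>0$. By \eqref{eq:increment}, $F_j(v)d_i\le F(v)-F(u)\le\sigma(w+\gamma)$.

Take $x\in\{a,b\}$ from Lemma~\ref{lem:both}. Since $t\ge y/4$ and $x\le2u$,
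\begin{equation}
\label{eq:alive}
F_j(x)S_i(x)\ge\frac{R^*}{2u}\Big(\frac{\alpha y^2}{64}-\gamma\Big)\ge\frac{\sigma\alpha y^2}{256}.
\end{equation}
We now bound both factors from above. Put $r=(x-u)/u\ge z\ge\gamma$. We have $F(v)\ge F(u)\ge1-\sigma\ge z$, and \eqref{eq:increment} gives $F(x)\le F(v)+2r$. As $F_i$ is nondecreasing,
\[
\frac{F_j(x)}{F_j(v)}\le\frac{F(x)}{F(v)}\le1+\frac{2r}z\le\frac{3r}z.
\]
By \eqref{eq:alive}, $S_i(x)>0$, and the convexity of $1/S_i$ gives
\[
\frac1{S_i(x)}\ge\frac{x-u}{v-u}\Big(\frac1{S_i(v)}-\frac1{S_i(u)}\Big)\ge\frac rw\cdot\frac{d_i}{S_i(u)^2}.
\]
Together, these bounds imply
\[
F_j(x)S_i(x)\le\frac{3w}z\cdot\frac{F_j(v)S_i(u)^2}{d_i}
=\frac{3w}z\cdot\frac{(F_j(v)d_i)^3}{E_i^2}
\le\frac{3\sigma^3(w+\gamma)^4}{zE_i^2}.
\]
Comparing with \eqref{eq:alive} and using $\sqrt{768}<28$, we get $E_i\le28\sigma(w+\gamma)^2/(y\sqrt{\alpha z})$. The lemma follows since $v\sigma\le2R^*$.
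\end{proof}

\subsection{Upper Bound Construction}
\label{subsec:algorithm}

We use two subroutines. Each takes a threshold $\tau$, a tolerance $\eta>0$, and an error probability $\beta\in(0,1/e]$.

\medskip
\noindent$\Test(p,\tau,\eta,\beta)$ has the \emph{budget} $m=\lceil2p^2\eta^{-2}\ln\frac1\beta\rceil$. It queries $p>0$ up to $m$ times, earning revenues $X_1,X_2,\ldots\in\{0,p\}$. It stops and \emph{rejects} as soon as $\sum_{r\le k}(X_r-\tau)\le-m\eta/2$. If this happens for no $k\le m$, it \emph{accepts}.

\begin{lemma}[Testing a Price]
\label{lem:test}
\leavevmode
\begin{enumerate}
\item[(i)] If $R(p)\ge\tau$, then $\Test$ rejects with probability at most $\beta$.
\item[(ii)] If $R(p)\le\tau-\eta-x$ with $x\ge0$, then it accepts with probability at most $\beta e^{-x/\eta}$.
\item[(iii)] The number $M$ of queries made satisfies $\E[M]\cdot(\tau-R(p))\le m\eta/2+|\tau|$.
\end{enumerate}
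\end{lemma}

\begin{proof}
By Claim~\ref{cla:hoeffding}, the probability in (i) is at most $\exp(-\frac{m\eta^2}{2p^2})\le\beta$. Likewise, the probability in (ii) is at most $\exp(-2m(\frac\eta2+x)^2/p^2)\le\beta^{1+4x/\eta}$. For (iii), the stopped sum is at least $-m\eta/2-|\tau|$, and by Wald's identity its mean is $\E[M](R(p)-\tau)$.
\end{proof}

\noindent$\Search(L,\tau,\eta,\beta)$ runs a knockout tournament on a finite set $L$ of prices. Let $\tau_r=\tau-\frac\eta2(1-\frac1r)$. In round $r=1,2,\dots$, it pairs up the survivors; an unpaired price survives. In each pair it runs $\Test(q,\tau_r,\tau_r-\tau_{r+1},\frac\beta{2r(r+1)})$ on the \emph{larger} price $q$. It keeps $q$ if the test accepts, and keeps the smaller price otherwise. When one price $q$ remains, it returns $q$ if $\Test(q,\tau-\frac\eta2,\frac\eta2,\frac\beta2)$ accepts. Otherwise, or if $L$ is empty, it returns nothing.

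\begin{lemma}[Searching from the Right]
\label{lem:search}
\leavevmode
\begin{enumerate}
\item[(i)] If $p\in L$ and $R(p)\ge\tau$, then with probability at least $1-\beta$, $\Search$ returns a price $q\ge p$.
\item[(ii)] For $x\ge0$, it returns a price $q$ with $R(q)\le\tau-\eta-x$ with probability at most $\beta e^{-x/\eta}$.
\item[(iii)] If $L\subseteq(0,2P]$, it makes $|L|$ tests, of total budget $O(|L|(1+P^2\eta^{-2}\log\frac1\beta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that round $r$ starts with a survivor $p_r\ge p$ such that $R(p_r)\ge\tau_r$. This is true for $r=1$. The property passes to round $r+1$ unless $p_r$ is tested and rejected, or its larger partner has revenue below $\tau_{r+1}$ and is accepted. Only one test is involved, so this has probability at most $\frac\beta{2r(r+1)}$. These probabilities sum to at most $\beta/2$, and the last test adds $\beta/2$.

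Part (ii) is Lemma~\ref{lem:test}(ii) for the last test. For (iii), every test but the last eliminates one price. Round $r$ has at most $2^{1-r}|L|$ tests, each of budget $O(1+r^4P^2\eta^{-2}\log\frac r\beta)$.
\end{proof}

\noindent\textbf{Blocks, Cells, and Probes.}
The \emph{blocks} are the intervals $(\frac34P,P]$ for $P\in\{1,\frac34,(\frac34)^2,\dots\}$ with $P\ge\eps$. In each block, the algorithm maintains disjoint intervals of the form $(l,r]$, called \emph{cells}. Initially the block is its only cell. For a cell $I=(l,r]$, let
\[
I^+=\big[l-\tfrac18|I|,\ r+\tfrac18|I|\big]\subseteq\big[\tfrac23P,\tfrac43P\big].
\]
The \emph{probes} of $I$ are the $1281$ points that divide $I^+$ into steps of length $|I|/1024$. The probes of a block are those of its current cells. The algorithm also maintains a \emph{level} $\ell$ and an \emph{incumbent} price $\hat p$, both initially $0$.

\medskip
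\noindent\textbf{The Algorithm.}
Run one \emph{phase} for each $\Delta=1,\frac34,(\frac34)^2,\dots$ with $\Delta>\eps$, and then output $\hat p$. In phase $\Delta$, calls in block $(\frac34P,P]$ use $\beta=10^{-4}\delta P(\eps/\Delta)^2$. A phase has three steps.
\begin{enumerate}
\item \emph{Cut.} In each block, split the cells by the cutting rule below.
\item \emph{Raise.} For each block, with set of probes $L$, and each $k\in[8]$, run $\Search(L,\ell+\frac k8\Delta,\frac18\Delta,\beta)$. If some call returns a price, take one with the largest $k$, make its price the incumbent, and set $\ell'=\ell+\frac{k-1}8\Delta$. Otherwise set $\ell'=\ell$.
\item \emph{Shrink.} For each cell $I$, run $\Test(q,\ell'-\frac18\Delta,\frac18\Delta,\beta)$ on each of its probes $q$. Let $q_-$ and $q_+$ be the smallest and largest accepted probes, and let $s=|I|/1024$. Replace $I$ by $I\cap(q_--s,\ q_++s]$. Discard $I$ if this is empty or no probe is accepted.
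\end{enumerate}
The next phase starts with level $\ell'$. The level never decreases, and $\ell+4\Delta$ never increases. Thus $\ell+\Delta\le4$, and the \emph{relative accuracy}
\[
\xi=\frac{\Delta}{\ell+\Delta}
\]
always lies in $[\Delta/4,1]$.

\medskip
\noindent\textbf{The Cutting Rule.}
Fix a block $(\frac34P,P]$. To \emph{cut} at a point is to split in two the cell of this block, if any, that has the point in its interior. We use two operations.
\begin{itemize}
\item $\Refine(c,r,w)$ cuts at all multiples of $wP$ within distance $(r+w)P$ of $c$. It makes at most $2r/w+3$ cuts. Afterward, every cell that meets $[c-rP,c+rP]$ has length at most $wP$.
\item $\Anchor(Z,w)$ takes a closed interval $Z$. It forms a set $L$ from the block's probes in $Z$ and a coarsest uniform grid of $Z$ with step at most $wP$, including both endpoints. It then returns the result of $\Search(L,\ell-\Delta,\Delta,\beta)$.
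\end{itemize}
Let $\Lambda=10^4$. If $n=1$, make no cuts. If $n\ge3$, or if $n=2$ and $\alpha\le\Lambda^2\xi$, run $\Refine(P,1,\xi)$.

The remaining case, $n=2$ and $\alpha>\Lambda^2\xi$, is the \emph{main case}. Define
\[
y_0=\Lambda\sqrt{\xi/\alpha},\qquad Y=\{y_0,2y_0,4y_0,\dots\}\cap(0,1],\qquad s_y=\sqrt{\xi y},\qquad w_{y,z}=s_y(\alpha z)^{1/4}/\Lambda,
\]
and proceed as follows.
\begin{enumerate}
\item[(a)] Let $b=\Anchor([\frac34P,P],y_0)$. If nothing is returned, make no cuts in this block.
\item[(b)] For each $y\in Y$ for which the \emph{band} $Z_y=[b-2yP,\,b-yP]\cap[\frac34P,P]$ is nonempty, let $a_y=\Anchor(Z_y,s_y)$.
\item[(c)] Run $\Refine(b,y_0,\xi)$.
\item[(d)] For each returned $a_y$ and each $c\in\{a_y,\ell\}$, run $\Refine(c,s_y,\xi)$. Also run $\Refine(c,2z,w_{y,z})$ for all $z\in\{s_y,2s_y,4s_y,\dots\}$ with $z\le y$.
\end{enumerate}
In the main case, $\xi<\Lambda^{-2}$ and so $y_0/\xi\ge\Lambda^2$. Hence all $y$ and $z$ above satisfy
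\begin{equation}
\label{eq:scales}
\alpha y^2\ge\Lambda^2\xi,\qquad\Lambda\xi\le s_y\le z\le y,\qquad w_{y,z}\le z/\Lambda.
\end{equation}

\subsection{Upper Bound Analysis}

We begin with the cost. The following bounds hold for every outcome of the queries.

\begin{lemma}[Budgets]
\label{lem:budget}
Phase $\Delta$ makes $O(N(\eps)\log\frac1\eps)$ tests. Their total budget is at most a deterministic quantity
\[
Q_\Delta=O\Big(N(\eps)\big(\log\tfrac1\eps+\Delta^{-2}\log\tfrac{\Delta}{\eps\delta}\big)\Big).
\]
\end{lemma}

\begin{proof}
Fix a block. We first show that the phase makes $O(N(\xi))=O(N(\Delta))$ cuts in it. This is immediate outside the main case. In the main case, step (c) makes $O(y_0/\xi)=O((\alpha\xi)^{-1/2})$ cuts. For a given $y$, the number of cuts in step (d) is of order
\[
\frac{s_y}\xi+\sum_z\frac z{w_{y,z}}
=O\Big(\frac{s_y}\xi+\frac{y^{3/4}}{s_y\alpha^{1/4}}\Big)
=O\big(y^{1/4}\alpha^{-1/4}\xi^{-1/2}\big).
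\]
The sum over $y\in Y$ is geometric. So there are $O((\alpha\xi)^{-1/2})=O(N(\xi))$ cuts in all.

Each cut adds at most one cell, and shrinking adds none. For $n\ge2$ and $\Delta'\ge\Delta$, we have $N(\Delta')\le(\Delta/\Delta')^{1/2}N(\Delta)$. Summing over the phases so far, the block has $O(N(\Delta))$ cells. For $n=1$, it has at most one.

The grids in steps (a) and (b) have $O(1/y_0+\sum_yy/s_y)=O(\xi^{-1/2})$ points, and each probe lies in at most two bands. By Lemma~\ref{lem:search}(iii), the block therefore accounts for $O(N(\Delta))$ tests, of total budget $O(N(\Delta)(1+P^2\Delta^{-2}\log\frac1\beta))$. Sum over the $O(\log\frac1\eps)$ blocks, using $\sum_PP^2\log\frac2P=O(1)$ and $N(\Delta)\le N(\eps)$.
\end{proof}

We turn to correctness. If $R^*\le\eps$, every price has gap at most $\eps$. So assume $R^*>\eps$. Then $p^*$ lies in a block, which from now on is denoted by $(\frac34P,P]$.

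\begin{definition}[Valid States]
A cell $I\ni p^*$ is \emph{$\Delta$-fitted} if $g\le\Delta$ throughout some closed segment of length $|I|/8$ that has $p^*$ as an endpoint. The state of the algorithm is \emph{$\Delta$-valid} if $p^*$ lies in a $\Delta$-fitted cell and $R^*-\Delta\le\ell\le R(\hat p)$.
\end{definition}

The initial state is $1$-valid. Cutting preserves validity, because it only shortens the cell containing $p^*$. In a $\Delta$-valid state, $\xi R^*\le\xi(\ell+\Delta)=\Delta$.

\begin{lemma}[Anchors]
\label{lem:anchor}
Suppose that the state is $\Delta$-valid and $p^*\in Z$. With probability at least $1-2\beta$, the call $\Anchor(Z,w)$ returns a price $a\ge p^*-wP$ with $g(a)\le3\Delta$.
\end{lemma}

\begin{proof}
The segment in the definition of a fitted cell contains a probe. If this probe is outside $Z$, the segment contains an endpoint of $Z$. In both cases the segment meets $L$. Let $p$ be the point of $L$ in the segment that is closest to $p^*$. Since $L$ includes the grid, $|p-p^*|\le wP$. Also $R(p)\ge R^*-\Delta\ge\ell-\Delta$. By Lemma~\ref{lem:search}, with probability at least $1-2\beta$ the search returns $a\ge p$ with $R(a)\ge\ell-2\Delta\ge R^*-3\Delta$.
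\end{proof}

\begin{lemma}[Cutting]
\label{lem:cut}
Suppose that phase $\Delta$ starts in a $\Delta$-valid state. With probability at least $1-4\beta$, the cell $I\ni p^*$ after the Cut step has one of the following properties.
\begin{itemize}
\item It is \emph{narrow}: $|I|\le\xi P$.
\item It is \emph{tame}: for all $q\in I^+$ with $g(q)\le\Delta$ and all $\theta\in[0,1]$,
\[
g\big((1-\theta)p^*+\theta q\big)\le\min\{1,4\theta\}\cdot g(q)+\Delta/16.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $\Refine(P,1,\xi)$ is run, then $I$ is narrow.

Suppose $n=1$. If $\xi\ge\frac14$, then $I$ is again narrow. Otherwise $R^*\ge\ell>3\Delta$, so $g(q)\le\Delta$ implies $R(q)\ge R^*/2$. Let $x=(1-\theta)p^*+\theta q$ and $\theta'=\theta q/x\le\min\{1,2\theta\}$. The convexity of $1/S(x)=x/R(x)$ gives
\[
\frac1{R(x)}\le\frac{1-\theta'}{R^*}+\frac{\theta'}{R(q)}.
\]
Hence $g(x)\le g(q)$, and also $g(x)\le\theta'g(q)R(x)/R(q)\le4\theta g(q)$. So $I$ is tame.

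Now consider the main case. By Lemma~\ref{lem:anchor}, except with probability $2\beta$, we have $b\ge p^*-y_0P$ and $g(b)\le3\Delta$. If $|b-p^*|\le y_0P$, step (c) makes $I$ narrow. Otherwise $p^*$ lies in some band $Z_y$. Except with a further probability $2\beta$, the price $a=a_y$ satisfies $a\ge p^*-s_yP$ and $g(a)\le3\Delta$. Let
\[
z^*=\min\{|a-p^*|,\ p^*-\ell\}/P\in[0,y].
\]
If $z^*\le s_y$, step (d) makes $I$ narrow. Otherwise $a>p^*$, and step (d) uses some $z$ with $z<z^*\le2z$. Therefore $|I|\le wP$, where $w=w_{y,z}$.

Take $q\in I^+\setminus\{p^*\}$ with $g(q)\le\Delta$, and let $u<v$ be the two prices $p^*$ and $q$. Then $\frac23P\le u\le P$ and $\Delta=\frac{\xi\ell}{1-\xi}\le2\xi R^*\le2\xi P$. Using \eqref{eq:scales}, we check that
\begin{gather*}
v-u\le\tfrac98wP\le2wu,\qquad v\le p^*+zP\le a<b\le2u,\qquad b-a\ge yu,\qquad a-u\ge zu,\\
u-R^*\ge(p^*-\ell)-\tfrac98wP-\Delta\ge\big(z-\tfrac98w-2\xi\big)P\ge\tfrac12zu.
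\end{gather*}
Moreover, $g(v),g(a),g(b)\le6\xi R^*$ and $6\xi\le\min\{z/2,\alpha y^2/128\}$. So Lemma~\ref{lem:certificate} applies with parameters $(2w,y,z/2,6\xi)$, and gives
\[
v(E_1+E_2)\le160R^*\cdot\frac{8w^2+72\xi^2}{y\sqrt{\alpha z}}
\le160\,\xi R^*\big(8\Lambda^{-2}+72\Lambda^{-3/2}\big)\le\frac\Delta{16}.
\]
The second step uses $w^2=\xi y\sqrt{\alpha z}/\Lambda^2$ and $y\sqrt{\alpha z}\ge\Lambda^{3/2}\xi$. By Lemma~\ref{lem:defect}, $I$ is tame.
\end{proof}

\begin{lemma}[One Phase]
\label{lem:phase}
Conditionally on any history in which phase $\Delta$ starts in a $\Delta$-valid state, the phase ends in a $\frac34\Delta$-valid state with probability at least $1-\frac14\delta(\eps/\Delta)^2$.
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:cut}, and let $s=|I|/1024$. We claim that $g\le\Delta/8$ on a segment of length $2s$ with endpoint $p^*$. If $I$ is tame, take $q$ to be the far end of the fitted segment and $\theta\le\frac1{64}$. If $I$ is narrow, use $R(x)\ge xS(p^*)$ for $0\le x\le p^*$, which gives
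\begin{equation}
\label{eq:narrow}
g(x)\le R^*\cdot\frac{p^*-x}{p^*}\le\frac43\Delta\cdot\frac{p^*-x}{|I|}.
\end{equation}
Thus $I$ has two probes of gap at most $\Delta/8$. One of them, say $q_0$, satisfies $|q_0-p^*|<s$.

\emph{The Raise step.} Let $k_0\le8$ be the largest integer with $\ell+\frac{k_0}8\Delta\le R(q_0)$. Assume that, if $k_0\ge1$, the call with $k=k_0$ in the block of $p^*$ returns a price. Assume also that no call of this step, in any block, returns a price with revenue below its threshold minus its tolerance. Then $\ell'\le R(\hat p)$, and
\[
\ell'\ge\ell+\tfrac{k_0-1}8\Delta\ge R(q_0)-\tfrac28\Delta\ge R^*-\tfrac38\Delta.
\]

\emph{The Shrink step.} Assume that none of the $1281$ tests of $I$ errs in the sense of Lemma~\ref{lem:test}(i) or (ii). Then every probe of gap at most $\Delta/8$ is accepted, and every accepted probe has gap at most $\frac58\Delta$. Since $q_0$ is accepted, the new cell $I'$ contains $p^*$.

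If $I$ is narrow, then $I'$ is $\frac34\Delta$-fitted by \eqref{eq:narrow}. Suppose that $I$ is tame. At least two probes are accepted, so $|I'|\le q_+-q_-+2s\le3(q_+-q_-)$. Hence some $q\in\{q_-,q_+\}$ has $|q-p^*|\ge|I'|/6$. By tameness, $g\le\frac58\Delta+\frac1{16}\Delta<\frac34\Delta$ between $p^*$ and $q$. So $I'$ is again $\frac34\Delta$-fitted.

The right endpoints of the blocks sum to at most $4$. By Lemmas~\ref{lem:test}, \ref{lem:search}, and~\ref{lem:cut}, our assumptions fail with total probability at most $(4+1+8\cdot4+1281)\cdot10^{-4}\delta(\eps/\Delta)^2\le\frac14\delta(\eps/\Delta)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Over all phases, $\sum_\Delta(\eps/\Delta)^2\le\frac{16}7$. By Lemma~\ref{lem:phase}, with probability at least $1-\delta$ the final state is $\Delta$-valid for some $\Delta\le\eps$. In that case $g(\hat p)\le\eps$. By Lemma~\ref{lem:budget}, the number of queries is at most
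\[
\sum_\Delta Q_\Delta=O\Big(N(\eps)\Big(\log^2\tfrac1\eps+\eps^{-2}\sum_{k\ge0}\big(\tfrac9{16}\big)^k\big(k+\log\tfrac1\delta\big)\Big)\Big)=O\big(N(\eps)\,\eps^{-2}\log\tfrac1\delta\big).\qedhere
\]
\end{proof}

\section{Matching Lower Bound for Two or More Distributions}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
In the setting of Theorem~\ref{thm:main} with $n\ge2$, every $(\eps,\delta)$-correct algorithm needs $\Omega(N(\eps)\,\eps^{-2}\log\frac1\delta)$ queries.
\end{theorem}

\begin{remark}
Two devices below are taken from the three-MHR construction of \cite{CJLZ25}. One is to factor a fixed first-order CDF so that a buyer drops out at a prescribed price. The other is to freeze that buyer's hazard rate just before this price. We apply them to a different base distribution. The dependence on $\delta$ is obtained as in best-arm identification \cite{MT04}.
\end{remark}

\subsection{Lower Bound Construction}

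Let $\kappa=\alpha$ if $n=2$, and $\kappa=0$ if $n\ge3$. Let $c=0.99$. The base CDF $F^0$ vanishes on $[0,c]$, has hazard rate
\[
h(x)=\frac1{x+\kappa(1-x)}
\]
on $[c,1]$, and puts its remaining mass at $1$. Its virtual value is $-\kappa(1-x)$, so it is $\kappa$-strongly regular. On $[c,1]$ we have $1\le h(x)\le1/x$, and the density $f$ satisfies $f'=-(2-\kappa)hf$. Consequently,
\[
F^0\le0.01,\qquad c\le f\le1/c,\qquad|f'|\le2/c^2.
\]
The base revenue function $R^0$ has derivative $\kappa(1-x)f(x)$ on $[c,1]$. It is therefore maximized at $1$, and
\begin{equation}
\label{eq:flat}
R^0(1)-R^0(x)\le\kappa(1-x)^2\qquad\text{for }x\in[c,1].
\end{equation}

For $m\in\{1,2\}$, let $G_m(x)=F^0(x)/x^m$ on $[c,1]$. The bounds above give
\begin{equation}
\label{eq:G}
0.96\le c-\frac{0.02}{c^3}\le G_m'\le\frac1{c^3}\le1.04,\qquad|G_m''|\le\frac{2+4+0.06}{c^4}\le7.
\end{equation}
For $t\in(c,1]$, let $B_m^t$ be the CDF that equals $G_m(x)/G_m(t)$ on $[c,t]$.

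\begin{lemma}[Factorizations]
\label{lem:factor}
Let $t\in(c,1]$. Both $B_1^t$ and $B_2^t$ are MHR. Moreover, the class in Theorem~\ref{thm:main} contains an instance with first-order CDF $F^0$ in which one buyer has CDF $B_m^t$, where $m=\min\{n-1,2\}$.
\end{lemma}

\begin{proof}
For $G\in\{G_1,G_2\}$, the hazard rate in question is $G'(x)/(G(t)-G(x))$. Its derivative has the sign of
\[
G'(x)^2+G''(x)\big(G(t)-G(x)\big)\ge0.96^2-7\cdot0.0104>0.
\]

If $n=2$, let $A=F^0$. If $n\ge3$, let $A=B_1^1$. In the latter case $F^0=U\cdot A$, where $U(x)=F^0(1)\,x$ on $[0,1]$ is an MHR CDF with an atom at $1$. In both cases, $A(x)/x$ is proportional to $G_m(x)$ on $[c,1]$. Define
\[
A^t(x)=\begin{cases}A(t)\,x/t,&x\le t,\\A(x),&x>t.\end{cases}
\]
Then $A=A^t\cdot B_m^t$. The virtual value of $A^t$ has slope $2$ on $[0,t)$ and agrees with that of $A$ beyond $t$. If $t<1$, it jumps upward at $t$, because $G_m'(t)>0$ means $A'(t)>A(t)/t$. So $A^t$ is $\alpha$-strongly regular if $n=2$, and MHR if $n\ge3$.

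For $n=2$, give $A^t$ to a buyer with $\alpha_i=\alpha$, and $B_1^t$ to the other. For $n\ge3$, use $U$, $A^t$, and $B_2^t$, and let any further values be uniform on $[0,\frac12]$.
\end{proof}

Let $d=10\eps$, $W=\min\{0.005,\sqrt{\eps/\kappa}\}$, and $K=\lfloor W/d\rfloor$. Since $\eps\le10^{-4}$, we have $K\ge5$ and $K=\Theta(N(\eps))$. For $k\in[K]$, let
\[
I^k=(s,t]=\big(1-kd,\ 1-(k-1)d\big]\subseteq[1-W,1].
\]
The $k$-th \emph{hard instance} is the instance of Lemma~\ref{lem:factor} for this $t$, with $B=B_m^t$ replaced on $I^k$ by
\[
\widetilde B(x)=1-(1-B(s))\,e^{-\rho(x-s)},\qquad\text{where }\rho=\frac{G_m'(s)}{G_m(t)-G_m(s)}.
\]
Here $\rho$ is the hazard rate of $B$ at $s$. So $\widetilde B$ is MHR, has an atom at $t$, and satisfies $\widetilde B\le B$. Let $F^k$ and $R^k$ be the resulting first-order CDF and revenue function. Outside $I^k$, they agree with $F^0$ and $R^0$.

\begin{lemma}[First-Order CDFs and Revenue Functions]
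\label{lem:hard}
For $x\in I^k$, we have $\KL(F^0(x),F^k(x))=O(\eps^2)$. In the $k$-th hard instance, every price outside $I^k$ has gap at least $2\eps$.
\end{lemma}

\begin{proof}
For $x\in I^k$, we have $0.004\le F^0(s)\le F^k(x)\le F^0(x)\le0.01$ and $F^0(x)-F^0(s)\le2d$. This gives the first statement. By \eqref{eq:G},
\[
R^k(t)-R^0(t)=tF^0(t)\big(1-\widetilde B(t)\big)=t^{m+1}\big(G_m(t)-G_m(s)\big)e^{-\rho d}\ge c^3\cdot0.96d\cdot e^{-1.04/0.96}\ge3\eps.
\]
By \eqref{eq:flat}, $R^0(t)\ge\max R^0-\eps$. The second statement follows.
\end{proof}

\subsection{Lower Bound Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal E^k$ be the event that the output lies in $I^k$. By Lemma~\ref{lem:hard}, $\Prb^k[\mathcal E^k]\ge1-\delta$. These events are disjoint, so at least $K-3$ of them have $\Prb^0[\mathcal E^k]\le\frac14$. For each such $k$, Claim~\ref{cla:kl} and Lemma~\ref{lem:hard} give
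\[
\E^0[T_{I^k}]\cdot O(\eps^2)\ge\KL\big(\tfrac14,1-\delta\big)=\Omega\big(\log\tfrac1\delta\big).
\]
On the base instance, the expected number of queries in $[1-W,1]$ is therefore $\Omega(K\eps^{-2}\log\frac1\delta)$.
\end{proof}

\begin{remark}[Non-Adaptive Algorithms]
\label{rem:nonadaptive}
Take $n=2$ and $\alpha=1$, and multiply all values by $\sigma\in[\frac34,1]$. The distributions remain MHR, and the gaps in Lemma~\ref{lem:hard} still exceed $\eps$. So on the scaled base instance, the window $[\sigma(1-W),\sigma]$ receives $\Omega(W\eps^{-3}\log\frac1\delta)$ queries in expectation. We can choose $\Omega(1/W)$ disjoint windows of this form. The queries of a non-adaptive algorithm do not depend on the instance, so it needs $\Omega(\eps^{-3}\log\frac1\delta)$ of them even for two MHR distributions.
\end{remark}

\appendix

\section{Lower Bound for a Single Distribution}
\label{sec:single}

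For constant $\delta$, the following bound is \cite[Theorem~3.4]{LSTW23}. We give the two-point argument to record the dependence on $\delta$.

\begin{lemma}[One MHR Distribution]
\label{lem:single}
For $\eps\le10^{-4}$ and $\delta\le\frac13$, every $(\eps,\delta)$-correct algorithm for one MHR distribution needs $\Omega(\eps^{-2}\log\frac1\delta)$ queries.
\end{lemma}

\begin{proof}
Let $d=4\sqrt\eps\le0.04$. The function $H(x)=2x+18d\,(|x-\frac12|-\frac12)$ is convex and increasing, with $H(0)=0$. Define $H^+$ by replacing $H$ with its chord on $[\frac12-d,\frac12+2d]$, which has slope $2+6d$. Define $H^-$ likewise on $[\frac12-2d,\frac12+d]$, where the chord has slope $2-6d$. The survival functions $e^{-H^\pm}$ on $[0,1]$ define two MHR distributions, with log-concave revenue functions $R^\pm$.

We have $H^\pm(\frac12)=1-9d+24d^2\le1$, so $R^\pm(\frac12)\ge\frac16$. For $|x-\frac12|<d$, we have $|\frac1x-2|\le5d$, and hence $(\ln R^+)'\le-d$ and $(\ln R^-)'\ge d$. It follows that every price $p\ge\frac12$ has gap at least $d^2/6>\eps$ under $R^+$. The same holds for every $p\le\frac12$ under $R^-$.

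The two CDFs differ by $O(d^2)=O(\eps)$. They differ only on $[0.4,0.6]$, where both are bounded away from $0$ and $1$. Apply Claim~\ref{cla:kl} to the event that the output is below $\frac12$. The expected number of queries is $\Omega(\eps^{-2}\KL(1-\delta,\delta))=\Omega(\eps^{-2}\log\frac1\delta)$.
\end{proof}

\section{Regret Bounds}
\label{sec:regret}

Let $\eps_T$ be $T^{-1/2}$ for $n=1$, $\min\{T^{-1/3},(\alpha T^2)^{-1/5}\}$ for $n=2$, and $T^{-1/3}$ for $n\ge3$. In each case,
\begin{equation}
\label{eq:balance}
N(\eps_T)\,\eps_T^{-2}=\Theta(T).
\end{equation}
The next two lemmas show that the minimax regret is $\Theta(T\eps_T)$. Together with Theorems~\ref{thm:upper} and~\ref{thm:lower} and Lemma~\ref{lem:single}, they prove Theorem~\ref{thm:main}.

\begin{lemma}[Regret Upper Bounds]
The minimax regret is $O(T\eps_T)$.
\end{lemma}

\begin{proof}
Run the algorithm of Section~\ref{subsec:algorithm} with $\eps=\eps_T/2$ and $\delta=\frac13$, then keep posting $\hat p$, and stop after $T$ rounds in all. We may assume $R^*>\eps$, since otherwise every gap is at most $\eps$. Gaps are nonnegative. So the regret is at most the expected total gap of a complete run of the algorithm, plus $T\cdot\E[g(\hat p)]$.

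\emph{The level.} Let $\ell_\Delta$ be the level at the start of phase $\Delta$. If no earlier phase has broken validity, then $R^*-\ell_\Delta\le\Delta$. If phase $\Delta'$ was the first to break it, then $R^*-\ell_\Delta\le\Delta'$, because the level never decreases. By Lemma~\ref{lem:phase},
\begin{equation}
\label{eq:level}
\E[(R^*-\ell_\Delta)_+]\le\Delta+\sum\nolimits_{\Delta'>\eps}\Delta'(\eps/\Delta')^2\le\Delta+4\eps.
\end{equation}
In the same way, the final level $\ell$ satisfies $\E[(R^*-\ell)_+]\le5\eps$.

\emph{The tests.} A test in phase $\Delta$ has tolerance at most $\Delta$ and threshold $\tau\in[\ell_\Delta-2\Delta,\ell_\Delta+\Delta]$, so $|\tau|\le4$. Condition on the history before the test. By Lemma~\ref{lem:test}(iii), its expected total gap is
\[
\E[M](R^*-\tau)+\E[M](\tau-R(p))\le m\big((R^*-\ell_\Delta)_++3\Delta\big)+4.
\]
By Lemma~\ref{lem:budget} and \eqref{eq:level}, the expected total gap of all tests is at most
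\[
\sum\nolimits_\Delta\Big(8\Delta Q_\Delta+O\big(N(\eps)\log\tfrac1\eps\big)\Big)=O\big(N(\eps)/\eps\big).
\]

\emph{The output.} The final pair $(\ell,\hat p)$ is either $(0,0)$, or $(\tau-\eta,q)$ for some call of $\Search$ in a Raise step that returned $q$. Integrating Lemma~\ref{lem:search}(ii) over $x\ge0$, each such call contributes at most $\beta\eta$ to $\E[(\ell-R(\hat p))_+]$. These contributions sum to $O(\sum_\Delta\eps^2/\Delta)=O(\eps)$. Hence $\E[g(\hat p)]=O(\eps)$.

The regret is thus $O(N(\eps)/\eps+T\eps)$, which is $O(T\eps_T)$ by \eqref{eq:balance}.
\end{proof}

\begin{lemma}[Regret Lower Bounds]
The minimax regret is $\Omega(T\eps_T)$.
\end{lemma}

\begin{proof}
We use the reduction of \cite[Appendix~B]{CJLZ25}. Let $\eps=c_0\eps_T$ for a constant $c_0\le10^{-4}$, and suppose that some algorithm has regret at most $\eps T/3$ on every instance. Output one of its $T$ prices uniformly at random. By Markov's inequality, this procedure is $(\eps,\frac13)$-correct. By Theorem~\ref{thm:lower}, Lemma~\ref{lem:single}, and \eqref{eq:balance}, we get $T=\Omega(N(\eps)\eps^{-2})=\Omega(c_0^{-2}T)$. This is false for a sufficiently small absolute constant $c_0$.
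\end{proof}

\end{document}
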